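\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\dist}{\operatorname{dist}}
\title{Ramsey hypergraphs induce subgraphs of as many sizes\\ as random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kwan and Sudakov proved that the induced subgraphs of an $n$-vertex Ramsey graph have $\Omega(n^2)$ different sizes. We extend this to every uniformity, with the optimal order of magnitude. For $r\ge3$, call an $r$-uniform hypergraph \emph{$C$-Ramsey} if it has no complete or empty $r$-partite subgraph with parts of size $C(\log n)^{1/(r-1)}$. We show that for every $r\ge2$ a $C$-Ramsey $r$-uniform hypergraph induces subgraphs of $\Omega(\min\{n^r,n^{(r+3)/2}\})$ different sizes, which matches the random hypergraph up to a constant factor. The same bound holds under a much weaker hypothesis: it is enough to have a positive density of induced matchings of one fixed size, depending only on $r$.
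\end{abstract}

\section{Introduction}

A set of vertices is \emph{homogeneous} if it is a clique or an independent set, and an $n$-vertex graph is \emph{$C$-Ramsey} if all its homogeneous sets have fewer than $C\log n$ vertices. By theorems of Erd\H os and Szekeres \cite{ES35} and of Erd\H os \cite{Erd47}, such graphs exist when $C$ is large and do not exist when $C$ is small. The standard examples are random, and a long line of work shows that every Ramsey graph shares some of the variety found in a random graph. Two measures of this variety are the sets
\[
\Phi(G)=\{e(U):U\subseteq V(G)\},\qquad \Psi(G)=\{(|U|,e(U)):U\subseteq V(G)\},
\]
where $e(U)$ is the number of edges inside $U$.

Narayanan, Sahasrabudhe and Tomon \cite{NST} showed that $|\Phi(G)|=n^{2-o(1)}$ for Ramsey graphs, and Kwan and Sudakov \cite{KS20} obtained the optimal bound $|\Phi(G)|=\Omega(n^2)$. Kwan and Sudakov \cite{KS19} also proved that $|\Psi(G)|=\Omega(n^{5/2})$, as conjectured by Erd\H os, Faudree and S\'os. Later Kwan, Sah, Sauermann and Sawhney \cite{KSSS} settled the Erd\H os--McKay conjecture by showing that $\Phi(G)$ contains every integer from $0$ to $(1-o(1))e(G)$.

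In this paper we consider $r$-uniform hypergraphs, or \emph{$r$-graphs}, for all $r\ge2$. For $r\ge 3$ the size of the largest unavoidable homogeneous set is a notorious problem, but its partite version is well understood. A \emph{homogeneous box of side $t$} consists of $r$ disjoint sets of $t$ vertices, such that either all or none of the $r$-sets with one vertex in each are edges. Erd\H os \cite{Erd64} showed that every $r$-graph has a homogeneous box of side $\Omega((\log n)^{1/(r-1)})$, and that random $r$-graphs make this sharp. For $r\ge3$ we therefore call an $r$-graph \emph{$C$-Ramsey} if it has no homogeneous box of side at least $C(\log n)^{1/(r-1)}$. Such $3$-graphs were studied by R\"odl and Schacht \cite{RS} and by Conlon, Fox and Sudakov \cite{CFS}, who showed that they contain every fixed $3$-graph as an induced subgraph. For $r=2$ we keep the usual definition.

\begin{thm}\label{thm:ramsey}
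Fix $r\ge2$ and $C$. Every $n$-vertex $C$-Ramsey $r$-graph $G$ satisfies
\[
|\Phi(G)|=\Omega\big(\min\{n^r,n^{(r+3)/2}\}\big)\qquad\text{and}\qquad|\Psi(G)|=\Omega\big(n^{(r+3)/2}\big).
\]
\end{thm}

Both bounds are best possible for every $r$. With high probability a uniformly random $r$-graph is $O(1)$-Ramsey and, by Hoeffding's inequality and a union bound, satisfies $|e(U)-\frac12\binom{|U|}{r}|\le n^{(r+1)/2}$ for all $U$. It then has $|\Phi(G)|\le|\Psi(G)|=O(n^{(r+3)/2})$, and of course $|\Phi(G)|=O(n^r)$.

The case $r=2$ of Theorem~\ref{thm:ramsey} consists of the main theorems of \cite{KS20,KS19}, which we do not use. We deduce all cases from a result with a much weaker hypothesis and a more precise conclusion. A \emph{semi-induced matching of size $s$} is an array of distinct vertices $(v_{i,j})_{i\in[r],j\in[s]}$ such that $\{v_{1,j_1},\dots,v_{r,j_r}\}$ is an edge if and only if $j_1=\dots=j_r$. Any induced matching is an example. Call an $n$-vertex $r$-graph \emph{$(s,\gamma)$-rich} if it has at least $\gamma n^{rs}$ such arrays.

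\begin{thm}\label{thm:rich}
For every $r\ge2$ there is $s=s(r)$ with the following property. Fix $\gamma,\eta>0$, and let $G$ be an $(s,\gamma)$-rich $r$-graph on $n$ vertices.
\begin{enumerate}
\item If $\eta e(G)\le x\le(1-\eta)e(G)$, then $\Phi(G)$ has $\Omega(\min\{n^{r-1},n^{(r+1)/2}\})$ elements within distance $n^{r-1}$ of $x$.
\item If $\eta n\le k\le(1-\eta)n$, then the induced subgraphs with $k$ vertices have $\Omega(n^{(r+1)/2})$ different sizes.
\end{enumerate}
\end{thm}

Ramsey $r$-graphs are rich (Lemma~\ref{lem:ramsey}), and rich $r$-graphs have $\Omega(n^r)$ edges. So Theorem~\ref{thm:ramsey} follows by taking $\Omega(n)$ well-separated values of $x$, and $\Omega(n)$ values of $k$. A rich $r$-graph can be very far from Ramsey. For example it can be a blow-up of a fixed $r$-graph, with homogeneous sets of linear size.

\subsection{Notation and basic definitions}

We write $V=V(G)$, $[k]=\{1,\dots,k\}$ and $\ee(t)=e^{2\pi it}$. The distance from $t\in\RR$ to the nearest integer is $\|t\|$, and $|\ell|$ is the Euclidean norm of a vector $\ell$. We assume that $n$ is large and ignore rounding where it is harmless. Put
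\[
N=n^{(r+1)/2},\qquad N_*=\min\{N,n^{r-1}\}.
\]
Throughout, $K$ is an integer which is large in terms of $r$, and $D=K^{r-1}$. We prove Theorem~\ref{thm:rich} with $s=(r+1)D$. Implied constants may depend on $r,K,\gamma,\eta$. The letter $A$ denotes an exponent which \emph{depends only on $r$ and $K$ and tends to infinity with $K$}. Its value may change from line to line.

Fix a strictly positive Schwartz probability density $\psi$ on $\RR$ whose Fourier transform is supported in $[-0.1,0.1]$. To obtain one, square a real Schwartz function with small Fourier support, convolve with a Gaussian, and normalise.

We often use index sets $I$ that are divided into $O(1)$ \emph{groups}. For $\ell\in\RR^I$, let $\ol\ell$ be the vector of the sums of $\ell$ over the groups. If $\tau$ has one entry for each group, let $\ul\tau\in\RR^I$ repeat that entry throughout the group. Thus $\ell\cdot\ul\tau=\ol\ell\cdot\tau$.

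\section{Ideas of the proof and previous work}

The proofs in \cite{NST,KS20} find well-separated values of $e(U)$ and then fill part of each gap by adding and exchanging vertices. In a hypergraph there are many more scales to fill. We instead construct a random set $U$ for which no value of $e(U)$ is too likely, and verify this by estimating $\E\ee(\theta e(U))$. Fourier analysis was applied to Ramsey graphs in \cite{KSSS}. Our estimates follow the pattern of the circle method for forms in many variables \cite{Bir}: we approximate $\theta$ by a rational, and use Weyl differencing to remove all but an $r$-linear part $T$ of the polynomial $e(U)$. As in \cite{KST}, we control $|U|$ by choosing one vertex from each of many pairs.

If these choices are uniform, then in a random $r$-graph $e(U)$ varies by only about $n^{r/2}$. The discrepancy argument of Erd\H os and Spencer \cite{ESp} finds directions along which it varies by $N$. We find boundedly many independent directions of this kind and bias $U$ along each by a random amount. (Random biases were used to find distinct degrees in \cite{JKLY}.) After differencing, all the distributions involved have nonnegative Fourier transforms. This lets us replace them one at a time by Gaussians of bounded dimension, and leads to part 2 of Theorem~\ref{thm:rich}.

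The main obstacle in part 1 is that sets of different orders might give the same sizes. Indeed the biases can move $e(U)$ by $\Theta(n^r)$, while one extra vertex moves it by at most $n^{r-1}$. We therefore add a variable number $k$ of further vertices, to bring $e(U)$ back near $x$. Now $k$ depends on all the other choices, which obstructs differencing. However, after one differencing step, the two relevant values of $k$ are almost determined by two linear forms in the remaining variables. We show that our biased distributions keep their Fourier decay, away from a two-dimensional subspace, when we condition on these forms.

\section{Basic tools}

We use standard concentration inequalities and the Paley--Zygmund inequality (see \cite{AS,OD}). We also use hypercontractivity \cite[Chapter~9]{OD}: for fixed $p$ and $d$, the $L^p$ norm of a polynomial of degree $d$ in independent uniform signs is at most a constant times its $L^2$ norm.

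Our first lemma reduces Theorem~\ref{thm:ramsey} to Theorem~\ref{thm:rich}. The use of H\"older's inequality in its proof comes from the theory of graph norms \cite{Hat}, and the shattering argument appears in \cite{CPT}.

\begin{lem}\label{lem:ramsey}
For all $r,s,C$ there is $\gamma>0$ such that every sufficiently large $C$-Ramsey $r$-graph is $(s,\gamma)$-rich.
\end{lem}

\begin{proof}
First let $r=2$. By a theorem of Erd\H os and Szemer\'edi \cite{ES72}, there is $\varepsilon=\varepsilon(C)>0$ such that large $2C$-Ramsey graphs have density in $(\varepsilon,1-\varepsilon)$. This applies to every induced subgraph of $G$ on at least $\sqrt n$ vertices. Nikiforov \cite{Nik} proved that for every graph $H$ and $\varepsilon>0$ there is $\gamma>0$ such that a large graph with fewer than $\gamma n^{v(H)}$ induced copies of $H$ has a set of at least $\gamma n$ vertices with density outside $(\varepsilon,1-\varepsilon)$. Take $H$ to be a matching with $s$ edges.

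Now let $r\ge3$. Choose independent uniform vertices $v_{i,j}$ for $i\in[r]$, $j\in[t]$. The \emph{$t$-pattern} is the $0/1$ array on $[t]^r$ recording which sets $\{v_{1,j_1},\dots,v_{r,j_r}\}$ are edges. Take $t=2\lceil C(\log n)^{1/(r-1)}\rceil$. If the $t$-pattern is constant then more than $t/2$ of the samples repeat an earlier one, since otherwise deleting the repeats leaves a forbidden box. This has probability at most $2^{rt}(rt/n)^{t/2}\le\alpha^{t^r}$ for some $\alpha=\alpha(r,C)<1$.

Let $u$ be a large constant, and consider the probability that the $u$-pattern equals a given array. Conditionally on the $v_{i,j}$ with $i\ge 2$, this probability is a product of $u$ factors $F_j$, one for each $v_{1,j}$. H\"older's inequality gives $\E\prod_jF_j\le\prod_j(\E F_j^t)^{1/t}$. Here $\E F_j^t$ is the probability of a $t\times u\times\dots\times u$ array which is constant in the first direction. Repeating this in the other directions, we reach $u^r$ factors, each the $t^r$th root of the probability of a constant $t$-pattern. So every $u$-pattern has probability at most $\alpha^{u^r}$.

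Call an array \emph{bad} if none of its $s\times\dots\times s$ subarrays is the pattern of a semi-induced matching. If the $u$-pattern is bad with probability at least $1/2$, there are at least $\alpha^{-u^r}/2$ bad arrays. By the Sauer--Shelah lemma they shatter a set of $cu^r$ cells, where $c=c(\alpha)>0$. For large $u$, any such set contains an $s\times\dots\times s$ box \cite{Erd64}, which is a contradiction. Hence the $s$-pattern is that of a semi-induced matching with probability at least $u^{-rs}/2$. The $rs$ samples are distinct with probability $1-o(1)$, and the lemma follows.
\end{proof}

Next is Weyl's differencing inequality, which follows from $d$ applications of the Cauchy--Schwarz inequality.

\begin{lem}\label{lem:weyl}
Let $z_1,\dots,z_d$ be independent random vectors, and let $y_i=z_i-z_i'$, where the $z_i'$ are independent copies. Suppose that $F=T(z_1,\dots,z_d)+F_1+\dots+F_d$, where $T$ is a real $d$-linear form and $F_i$ is a real function not depending on $z_i$. Then $|\E\ee(F)|^{2^d}\le\E\ee(T(y_1,\dots,y_d))$.
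\end{lem}

We now introduce the biased distributions. Let $I$ be divided into groups. For each group independently, choose $t\in[0,1]$ with density proportional to $(t(1-t))^{K-1}$, and give the elements of the group independent Bernoulli$(t)$ values. Call the resulting $z\in\{0,1\}^I$ a \emph{P\'olya vector}. For $\ell\in\RR^I$, let $\ell^*$ be its reduction modulo $1$ to $(-1/2,1/2]^I$, and put
\[
\omega(\ell)=1+|\ol{\ell^*}|+|\ell^*|^2.
\]
We need two properties of $\omega$:
\begin{gather}
\omega(\ell_1-\ell_2)=O(\omega(\ell_1)+\omega(\ell_2)),\label{eq:triangle}\\
|\ol{\ell'}|\le4q^2\omega(\ell)\quad\text{if $q\ge1$ is an integer, $\ell'\equiv q\ell \pmod 1$ and $\|\ell'\|_\infty\le1/2$.}\label{eq:q}
\end{gather}
For \eqref{eq:triangle}, note that $(\ell_1-\ell_2)^*$ and $\ell_1^*-\ell_2^*$ differ only in coordinates where $\ell_1^*$ or $\ell_2^*$ has absolute value at least $1/4$, and there by at most $1$. For \eqref{eq:q}, note that $\ell'_v=q\ell^*_v$ if $|\ell_v^*|<1/(2q)$, and that $|\ell_v'-q\ell_v^*|\le4q^2(\ell_v^*)^2$ otherwise.

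\begin{lem}\label{lem:polya}
A P\'olya vector satisfies $|\E\ee(\ell\cdot z)|=O(\omega(\ell)^{-K})$ for all $\ell\in\RR^I$.
\end{lem}

\begin{proof}
We may assume that there is one group, that $\|\ell\|_\infty\le1/2$ and that $\sum_v\ell_v\ge0$. Put $L=\sum_v(\ell_v+\ell_v^2)$. The expectation is a constant multiple of
\[
\int_0^1(w(1-w))^{K-1}\prod_v\big(1-w+w\ee(\ell_v)\big)\,dw.
\]
Move the contour to $w=t+i\sigma$, where $0\le t\le1$ and $\sigma=t(1-t)/2\le1/8$. For $|\alpha|\le\pi$ we have $\alpha-\sin\alpha\le\frac\pi2(1-\cos\alpha)$, and so
\[
|1-w+we^{i\alpha}|^2=1-2(2\sigma-\sigma^2)(1-\cos\alpha)-2\sigma\sin\alpha\le1-2\sigma\alpha-\tfrac\sigma2(1-\cos\alpha).
\]
Thus the product has modulus at most $e^{-\sigma L}$, and the integral is $O(\int_0^1\sigma^{K-1}e^{-\sigma L}\,dt)=O((1+L)^{-K})$.
\end{proof}

The next lemma says that most of this decay survives if we reveal the approximate values of two linear forms.

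\begin{lem}\label{lem:cond}
Let $z$ be a P\'olya vector, let $w,w'\in[-1,1]^I$, and let $P$ be the span of $\ol w$ and $\ol{w'}$. For an integer $q\ge1$ put $X=(w\cdot z,w'\cdot z)+q\zeta$, where $\zeta\in\RR^2$ is independent of $z$ and has independent coordinates of density $\psi$. Let $M\ge1$. With probability $1-O(1/M)$, the outcome of $X$ is such that
\[
\big|\E[\ee(\ell\cdot z)\mid X]\big|=O\Big(M^2\big(1+\dist(\ol{\ell'},P)/q^2\big)^{2-K}\Big)
\]
simultaneously for all $\ell,\ell'$ with $\ell'\equiv q\ell\pmod1$ and $\|\ell'\|_\infty\le1/4$.
\end{lem}

\begin{proof}
For $\xi\in\RR^2$ write $w_\xi=\xi_1w+\xi_2w'$. Define a Euclidean norm by $\|\xi\|_\circ^2=q^2|\xi|^2+|w_\xi|^2+|\ol{w_\xi}|^2$, and let $\nu$ be the area of its unit ball. We have $\operatorname{Var}(\xi\cdot X)=O(\|\xi\|_\circ^2)$. By Chebyshev's inequality, $X$ lies in a fixed ellipse of area $O(M/\nu)$ with probability $1-O(1/M)$. So its density $p$ satisfies $p(X)\ge\nu/M^2$ with probability $1-O(1/M)$.

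Let $B=[-0.1/q,0.1/q]^2$. By Fourier inversion and Lemma~\ref{lem:polya},
\[
p(X)\,\big|\E[\ee(\ell\cdot z)\mid X]\big|\le\int_B|\E\ee((\ell+w_\xi)\cdot z)|\,d\xi=O\Big(\int_B\omega(\ell+w_\xi)^{-K}d\xi\Big).
\]
Applying \eqref{eq:q} to $\ell'+qw_\xi$ gives $\omega(\ell+w_\xi)=\Omega(1+\dist(\ol{\ell'},P)/q^2)$ throughout $B$. If $\omega(\ell+w_\xi)\le t$ at two points $\xi,\xi'\in B$, then $\|\xi-\xi'\|_\circ=O(t)$ by \eqref{eq:triangle}, because $\|w_{\xi-\xi'}\|_\infty<1/2$. So the set of such points has area $O(t^2\nu)$. Summing over dyadic $t$ completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:rich}}

A \emph{switch} is an ordered pair of distinct vertices. Given a set $I$ of disjoint switches and $z\in\{0,1\}^I$, let $U(z)$ contain the first vertex of $\pi\in I$ if $z_\pi=1$, and the second otherwise. For disjoint switches $\pi_1,\dots,\pi_{r-1}$ and another vertex $v$, put
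\[
T(\pi_1,\dots,\pi_{r-1},v)=\sum_{v_1\in\pi_1,\dots,v_{r-1}\in\pi_{r-1}}\pm\one\big[\{v_1,\dots,v_{r-1},v\}\text{ is an edge}\big],
\]
with a factor $-1$ for each $v_i$ that is a second vertex. For a further switch $(a,b)$ put $T(\dots,(a,b))=T(\dots,a)-T(\dots,b)$. We extend $T$ multilinearly to vectors. If $Y$ avoids the switches of $I$, then $e(Y\cup U(z))$ is a multilinear polynomial in $z$ of degree at most $r$, in which $z_{\pi_1}\cdots z_{\pi_r}$ has coefficient $T(\pi_1,\dots,\pi_r)$.

An array $(\pi_{i,j})_{i\in[r],j\in[D]}$ of disjoint switches is \emph{diagonal} if $T(\pi_{1,j_1},\dots,\pi_{r,j_r})$ is $1$ when $j_1=\dots=j_r$, and $0$ otherwise. A set of disjoint switches is \emph{$\gamma$-diverse} if at least a $\gamma$-proportion of the arrays of distinct members are diagonal. A semi-induced matching of size $(r+1)D$ gives the diagonal array $\pi_{i,j}=(v_{i,j},v_{i,iD+j})$. So, by the Azuma--Hoeffding inequality, a random set of $m$ disjoint switches in $G$ is $(\gamma/2)$-diverse with probability $1-e^{-\Omega(m)}$. Likewise, a random $m$-subset of a $(\gamma/2)$-diverse set is $(\gamma/4)$-diverse with probability $1-e^{-\Omega(m)}$.

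\paragraph{Frames.}
Let $\Pi$ be a $(\gamma/4)$-diverse set of $m$ switches, lying inside a set $V'$ of $O(m)$ vertices. Let $m^{1/(30r)}\le g\le m/(rD)$. To form a \emph{random $g$-frame}, choose disjoint sets $I_1,\dots,I_{r-1}\subseteq\Pi$ uniformly at random, each consisting of $K$ groups of size $g$, and reverse each chosen switch independently with probability $1/2$. Let $z_i$ be a P\'olya vector on $I_i$, independently for each $i$, and write $z_{<r}=(z_1,\dots,z_{r-1})$. If we average over the reversals, then $U(z_{<r})$ takes an independent uniform vertex from each chosen switch.

Let $Q=Q(z_{<r})\ge1$ be the least number such that
\begin{equation}\label{eq:Q}
\sum_v|T(\mathbf x,v)|\le Qmg^{\frac{r-1}2},\qquad|T(\mathbf x,v)|\le Qg^{\frac{r-1}2+0.1},\qquad|T(\mathbf x',v)|\le Qg^{\frac{r-2}2+0.1}
\end{equation}
for all $v,\mathbf x,\mathbf x'$ as follows. The vertex $v$ lies in $V'$ and outside the frame. In $\mathbf x=(x_1,\dots,x_{r-1})$, each $x_i$ is $z_i$ or the indicator of a group of $I_i$. The tuple $\mathbf x'$ arises from such an $\mathbf x$ by replacing one $x_i$ with a single switch of $I_i$.

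Call the frame \emph{good} if $\E_zQ^K=O(1)$ and there is a set $I_r\subseteq\Pi$, disjoint from the frame and divided into $D$ groups, with the following property. Writing $S(\mathbf x)\in\RR^D$ for the vector of group sums of $(T(\mathbf x,\pi))_{\pi\in I_r}$ divided by $mg^{(r-1)/2}$, we have
\begin{equation}\label{eq:nondeg}
|S(\ul{\tau_1},\dots,\ul{\tau_{r-1}})|=\Omega(|\tau_1|\cdots|\tau_{r-1}|)\qquad\text{for all }\tau_1,\dots,\tau_{r-1}\in\RR^K.
\end{equation}

\begin{lem}\label{lem:frame}
For large $g$, and suitable constants in this definition, a random $g$-frame is good with probability $\Omega(1)$. Moreover, fix a good frame and $1\le\lambda\le g^{0.1}$, and let $\mathbf y=(z_i-z_i')_{i<r}$, where the $z_i'$ are independent copies. Then with probability $1-O(\lambda^{-A})$,
\begin{equation}\label{eq:spread}
|S(\mathbf y)|\ge1/\lambda\qquad\text{and}\qquad|T(\mathbf y,\pi)|\le g^{(r-1)/2+0.2}\text{ for all }\pi\in I_r.
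\end{equation}
\end{lem}

\paragraph{The construction.}
Let $\kappa>0$ be small in terms of $r,\gamma,\eta$. Choose $(\gamma/2)$-diverse sets $\Pi_0,\Pi_1$ of $\kappa n$ switches each, all disjoint, and let $W$ be the set of their vertices. Take a random $g$-frame in $\Pi_1$, with $g=\kappa n/(rD)$ and $V'=V$. Let $W_1$ be its vertex set.

Let $Y_0$ be the set of vertices of $G-W$ whose degree in $G-W$ is less than $\kappa n^{r-1}$. List the other vertices of $G-W$ in a random order $v_1,\dots,v_{n'}$, and put $Y_k=Y_0\cup\{v_1,\dots,v_k\}$. For small $\kappa$ we have $n'\ge\kappa n$ and
\begin{equation}\label{eq:range}
e(Y_{\kappa n}\cup W)<\eta e(G),\qquad e(Y_{n'})>(1-\eta)e(G).
\end{equation}
By the Azuma--Hoeffding inequality, with probability $1-o(1)$,
\begin{equation}\label{eq:deg}
\text{each $v_j$ lies in $\Omega(n^{r-1})$ edges whose other vertices are in $Y_{\kappa n}$.}
\end{equation}

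We will need to linearise edge counts in $z_{<r}$. For $B\subseteq V\setminus W_1$, let $c_B$ be the number of edges $e$ with $e\setminus W_1=B$ and $e\cap W_1\subseteq U(z_{<r})$. Expand $c_B$ as a multilinear polynomial in the variables $z_\pi-\frac12$. Let $c_B'$ be its part of degree one, and $c_B''$ its part of degree at least two. Let $\Lambda=\Lambda(z_{<r})\ge1$ be least such that
\begin{equation}\label{eq:Lambda}
\sum_B|c_B''|\le\Lambda n^{r-1},\qquad\sum_B|c_B'|\le\Lambda n^{r-1/2},\qquad\sum_{B:B\cap J\ne\emptyset}|c_B'|\le\Lambda n^{r-1}
\end{equation}
for every set $J$ of $\sqrt n$ consecutive vertices $v_j$.

Over the frame, the order and $z_{<r}$ together, every moment of $\Lambda$ is bounded. Indeed, the coefficients of $c_B$ of degree $j$ are $O(n^{r-|B|-j})$. So $c_B'$ and $c_B''$ have $L^2$ norms $O(n^{r-|B|-1/2})$ and $O(n^{r-|B|-1})$, and hypercontractivity deals with the first two sums. It also shows that $\lambda_v=n^{3/2-r}\sum_{B\ni v}|c_B'|$ has bounded moments, so that all $\lambda_v\le n^{0.1}$ except with superpolynomially small probability. In that case we apply Hoeffding's inequality to the random order. Except with superpolynomially small probability, the average of $\lambda_v$ over each $J$ exceeds its average over $v_1,\dots,v_{n'}$ by at most $1$. This deals with the third sum, since $\Lambda$ is always polynomially bounded.

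By Lemma~\ref{lem:frame} and Markov's inequality, we can now \emph{fix} a good frame, its set $I_r$, and an order, such that \eqref{eq:deg} holds and $\E_z\Lambda^K=O(1)$. Let $z_0$ be uniform on $\{0,1\}^{\Pi_0}$, and let $z_r$ be a P\'olya vector on $I_r$. Our source of randomness is $z=(z_0,z_1,\dots,z_r)$, with independent components.

\paragraph{Fourier estimates.}
By Dirichlet's theorem, every $\theta$ can be written as
\[
\theta=a/q+\beta,\qquad\gcd(a,q)=1,\quad1\le q\le n^{0.05},\quad q|\beta|\le n^{-0.05}.
\]
A \emph{$\theta$-phase} on a set of switches is a real multilinear polynomial of degree at most $r$ in which each $z_{\pi_1}\cdots z_{\pi_r}$ has coefficient $\theta T(\pi_1,\dots,\pi_r)$. Put $\beta_0=n^{-(r-1)/2-0.3}$.

\begin{lem}\label{lem:abs}
Let $\theta=a/q+\beta$ be as above, but allow $q|\beta|\le2n^{-0.05}$.
\begin{enumerate}
\item There is a set $\Sigma_q\subseteq\Pi_0$ of at most $q^4$ switches, depending only on $q$, such that $|\E\ee(F)|=O(q^{-A})$ for every $\theta$-phase $F$ on $\Sigma_q$.
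\item If $|\beta|\ge\beta_0/2$, then $|\E\ee(F)|=O(n^{-A})$ for every $\theta$-phase $F$ on $\Pi_0$.
\item If $|\beta|\le2\beta_0$, then $|\E\ee(F)|=O((1+N|\beta|/q)^{-A})$ for every $\theta$-phase $F$ on $I_1\cup\dots\cup I_r$. Here the condition on coefficients is needed only when $\pi_i\in I_i$ for all $i$.
\end{enumerate}
\end{lem}

Now fix $x$ as in part 1 of the theorem. For $\kappa n\le k\le n'$ put
\[
f(z,k)=e(U(z)\cup Y_k)=\sum_{B\subseteq U(z_0)\cup U(z_r)\cup Y_k}c_B,
\]
and let $\tilde f(z,k)$ be the same sum with $c_B-c_B''$ in place of $c_B$. Define
\[
\rho(z,k)=\psi\Big(\frac{\tilde f(z,k)-x}{n^{r-1}}\Big),\qquad\varphi(\theta)=\E_z\sum_k\rho(z,k)\,\ee(\theta f(z,k)).
\]
By \eqref{eq:deg}, each step in $k$ increases $f$ by between $\Omega(n^{r-1})$ and $n^{r-1}$. Also $|f-\tilde f|\le\Lambda n^{r-1}$. Hence
\begin{equation}\label{eq:mass}
\sum_k\rho(z,k)=O(\Lambda).
\end{equation}
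By Fourier inversion, $\rho$ is an integral of the functions $\ee(\xi\tilde f)$ with $|\xi|\le n^{1-r}$, against a complex measure of total variation $O(1)$. We refer to this as \emph{expanding $\rho$}.

\begin{lem}\label{lem:rel}
Suppose that $r\ge3$ and that $R=N|\beta|$ satisfies $q^{4r}\le R\le n^{0.1}$. Then $|\varphi(\theta)|=O(R^{-A})$.
\end{lem}

We prove the three lemmas in the subsections below. First we deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:rich} given Lemmas~\ref{lem:frame}--\ref{lem:rel}]
For any $H>0$ we have
\begin{equation}\label{eq:int}
\sum_{q\ge1}q\int_\RR(q+H|\beta|)^{-4}\,d\beta=O(1/H).
\end{equation}
For part 2, fix $Y\subseteq V\setminus W$ such that $Y\cup U(z)$ has the required order. The three parts of Lemma~\ref{lem:abs} together give $|\E\ee(\theta e(Y\cup U(z)))|=O((q+N|\beta|)^{-A})$. For large $K$, Fourier inversion and \eqref{eq:int} show that $e(Y\cup U(z))$ takes each value with probability $O(1/N)$. So it takes $\Omega(N)$ values.

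For part 1, we claim that
\begin{equation}\label{eq:phi}
|\varphi(\theta)|=O((q+N_*|\beta|)^{-A}).
\end{equation}
The polynomial $f-\tilde f$ has degree at most $r-2$ in $z_0$. So $\theta f+\xi\tilde f$ is a $(\theta+\xi)$-phase on any subset of $\Pi_0$, once the other variables are fixed. On $I_1\cup\dots\cup I_r$ it satisfies the condition of Lemma~\ref{lem:abs}(3), with frequency $\theta$ if $r\ge3$, and $\theta+\xi$ if $r=2$.

First condition on all variables outside $\Sigma_q$. Expanding $\rho$ and using Lemma~\ref{lem:abs}(1), each $k$ contributes $O(q^{-A})$. The remaining variables change $f$ by at most $q^4n^{r-1}$. So by the rapid decay of $\psi$, all but $O(\Lambda+q^4)$ values of $k$ contribute $O(q^{-K})$ in total. This gives $|\varphi(\theta)|=O(q^{-A})$.

We may therefore assume that $N_*|\beta|\ge\max\{q^{4r},2\}$. Adding $\xi$ then changes $\beta$ by at most a factor of $2$. If $N|\beta|\ge n^{0.1}$, which always holds when $r=2$, expand $\rho$ and apply part 2 or 3 of Lemma~\ref{lem:abs} for each $k$. This gives $|\varphi(\theta)|=O(n\cdot n^{-A})$. Otherwise $r\ge3$ and $N_*=N$, and Lemma~\ref{lem:rel} applies. This proves \eqref{eq:phi}.

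By \eqref{eq:int} and \eqref{eq:phi}, for large $K$ and every integer $j$,
\[
\E_z\sum_k\rho(z,k)\one[f(z,k)=j]\le\int_0^1|\varphi(\theta)|\,d\theta=O(1/N_*).
\]
On the other hand, by \eqref{eq:range}, for each $z$ there is a $k$ with $|f(z,k)-x|\le n^{r-1}$. With probability at least $1/2$ we have $\Lambda=O(1)$, and then $\rho(z,k)=\Omega(1)$ for this $k$. So the left-hand side, summed over $|j-x|\le n^{r-1}$, is $\Omega(1)$. It is therefore nonzero for $\Omega(N_*)$ such $j$, and these lie in $\Phi(G)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:frame}}

Condition on everything except the reversals. Then $T(\mathbf x,v)$ and $T(\mathbf x',v)$ are polynomials of degree at most $r-1$ in uniform signs, with second moments $O(g^{r-1})$ and $O(g^{r-2})$. There are $g^{O(1)}$ of them, so by hypercontractivity every moment of $Q$ is bounded. By Markov's inequality, $\E_zQ^K=O(1)$ with probability as close to $1$ as we wish.

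To find $I_r$, choose $h=m/(rD)$ further disjoint random $D$-tuples $(\pi_{l,1},\dots,\pi_{l,D})$ of switches from $\Pi$. For $l\in[h]$ let $M_l$ be the following $D\times D$ matrix. Its rows are indexed by $\mathbf j\in[K]^{r-1}$, and its $(\mathbf j,j)$ entry is $T(x_1,\dots,x_{r-1},\pi_{l,j})$, where $x_i$ is the indicator of group $j_i$ of $I_i$.

View $\det M_l$ as a multilinear polynomial in the reversal signs. For each row $\mathbf j$ and each $i<r$, pick a position in group $j_i$ of $I_i$, with all these positions distinct. The products of the corresponding $D(r-1)$ signs give $\Omega(g^{D(r-1)})$ different monomials. Fix one such choice. With probability at least $\gamma/4$, the switches in these positions, before reversal, form a diagonal array together with $\pi_{l,1},\dots,\pi_{l,D}$. In that case the monomial has coefficient $\pm1$. Indeed, expanding the determinant linearly in each row, the coefficient is a sum of determinants, one for each way to distribute these switches among the rows while respecting groups. Every distribution except the original one produces a zero row.

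It follows that $M_l'=g^{-(r-1)/2}M_l$ satisfies $\E(\det M_l')^2=\Omega(1)$. Its entries have bounded moments. By the Paley--Zygmund and Markov inequalities, with probability $\Omega(1)$ we have $|\det M_l'|=\Omega(1)$ and $\|M_l'\|_{\rm op}=O(1)$. The matrices with these properties have least singular value at least $2c$ for some constant $c>0$, and they are covered by $O(1)$ balls of radius $c$ centred at such matrices. So there is a fixed $M^*$, with least singular value at least $2c$, such that $L=\{l:\|M_l'-M^*\|_{\rm op}\le c\}$ has expected size $\Omega(h)$. Thus $|L|=\Omega(h)$ with probability $\Omega(1)$. Let the $j$th group of $I_r$ be $\{\pi_{l,j}:l\in L\}$. Then
\[
S(\ul{\tau_1},\dots,\ul{\tau_{r-1}})=\frac1m\sum_{l\in L}(M_l')^{\mathsf T}(\tau_1\otimes\dots\otimes\tau_{r-1}),
\]
which gives \eqref{eq:nondeg}.

Now fix a good frame. From here on, $\tau_1,\dots,\tau_{r-1}\in\RR^K$ and $\tau_r\in\RR^D$ are independent Gaussian vectors, normalised so that $\E\ee(u\cdot\tau_i)=e^{-|u|^2}$. Let $Q^*$ be $\prod_i(1+|\tau_i|)$ times the maximum of $Q$ over the $2^{r-1}$ ways to choose $z_i$ or $z_i'$ for each $i<r$. Then $\E(Q^*)^K=O(1)$. By multilinearity, \eqref{eq:Q} holds with $O(Q^*)$ in place of $Q$ when each $x_i$ is $y_i=z_i-z_i'$ or $\ul{\tau_i}$. We have $Q^*\le g^{0.05}$ with probability $1-O(\lambda^{-A})$, which gives the second part of \eqref{eq:spread}.

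For the first part, put $\delta=\lambda^{-1/r}$ and
\[
E_i=\E\ee\big(\lambda\delta^i\,\tau_r\cdot S(\ul{\tau_1},\dots,\ul{\tau_i},y_{i+1},\dots,y_{r-1})\big)\qquad(0\le i\le r-1).
\]
Write the phase in $E_{i-1}$ as $\ell\cdot y_i$. Then $\|\ell\|_\infty=O(\lambda Q^*g^{-0.4})$, which is less than $1/2$ with probability $1-O(\lambda^{-A})$. For such $\ell$ we have
\[
\E_{y_i}\ee(\ell\cdot y_i)=|\E_{z_i}\ee(\ell\cdot z_i)|^2\le3e^{-\delta^2|\ol\ell|^2}+O(\delta^K)=3\,\E_{\tau_i}\ee(\delta\ell\cdot\ul{\tau_i})+O(\delta^K).
\]
The inequality is trivial if $|\ol\ell|\le1/\delta$, and follows from Lemma~\ref{lem:polya} otherwise. Thus $E_{i-1}\le3E_i+O(\lambda^{-A})$. By \eqref{eq:nondeg} and the finiteness of $\E|\tau_i|^{1-K}$,
\[
E_{r-1}\le\E\exp\big(-\Omega(\delta^{-2}|\tau_1|^2\cdots|\tau_{r-1}|^2)\big)=O(\delta^{K-1}).
\]
So $\E\exp(-\lambda^2|S(\mathbf y)|^2)=E_0=O(\lambda^{-A})$, and Markov's inequality finishes the proof.\qed

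\subsection{Proof of Lemma~\ref{lem:abs}}

Consider any good frame, and fix the variables outside $I_1\cup\dots\cup I_r$. If $z_r$ is independent of $z_{<r}$, then Lemma~\ref{lem:weyl} gives
\begin{equation}\label{eq:weyl}
|\E\ee(F)|^{2^r}\le\E_{\mathbf y}\big|\E_{z_r}\ee(\theta T(\mathbf y,z_r))\big|^2.
\end{equation}

We start with part 3. Let $R=N|\beta|/q\le2n^{0.7}$. We may assume $R\ge1$, and we apply Lemma~\ref{lem:frame} with $\lambda=R^{0.1}$. When \eqref{eq:spread} holds, the integer vector $c=(T(\mathbf y,\pi))_{\pi\in I_r}$ satisfies $\|q\beta c\|_\infty\le1/2$ and $|\ol c|=\Omega(N/\lambda)$. By \eqref{eq:q}, $\omega(\theta c)=\Omega(R^{0.9})$. Now Lemma~\ref{lem:polya} and \eqref{eq:weyl} give the result.

For parts 1 and 2 we find P\'olya vectors inside the uniform distribution. Take $t$ disjoint $(\gamma/4)$-diverse subsets of $\Pi_0$ of size $m$, and an independent random $g$-frame in each, with $V'$ the vertex set of that subset. The parameters are specified below. Use P\'olya vectors on the frames, and uniform bits on all other switches. Because of the random reversals, the resulting choice of vertices is exactly uniform. With probability $1-e^{-\Omega(t)}$, some frame is good. Condition on the frames and apply \eqref{eq:weyl} to a good one. Here $z_r$ is uniform, so the right-hand side is
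\[
\E_{\mathbf y}\prod_{\pi\in I_r}\cos^2\big(\pi\theta c_\pi\big)\le\E_{\mathbf y}\exp\Big(-\sum_{\pi\in I_r}\|\theta c_\pi\|^2\Big),\qquad c_\pi=T(\mathbf y,\pi).
\]
By Lemma~\ref{lem:frame} with $\lambda=g^{0.1}$, with probability $1-O(g^{-A})$ the integers $c_\pi$ satisfy
\begin{equation}\label{eq:c}
\max_\pi|c_\pi|\le g^{(r-1)/2+0.2},\qquad\sum_\pi|c_\pi|\ge mg^{(r-1)/2-0.1}.
\end{equation}
It remains to choose the parameters so that \eqref{eq:c} makes $\sum_\pi\|\theta c_\pi\|^2$ large.

For part 1 we may assume that $q$ is large. Take $t=q$, $m=q^3$ and $g=q^{1/r}$, and let $\Sigma_q$ be the union of the $t$ subsets. By \eqref{eq:c}, all $|c_\pi|\le\sqrt q$, and at least $mg^{-0.3}\ge q^{2.8}$ of the $c_\pi$ are nonzero. Since $|\beta|\le2/q^2$, each of these has $\|\theta c_\pi\|\ge1/(2q)$. So the sum is at least $q^{0.8}/4$.

For part 2, take $t=\log^2n$ and $m=n/\log^3n$. Let $g\le m/(rD)$ be the largest integer with $q|\beta|g^{(r-1)/2+0.2}\le1/2$, and note that $g\ge n^{1/(30r)}$. By \eqref{eq:c} we have $\|\theta c_\pi\|\ge\|q\theta c_\pi\|/q=|\beta c_\pi|$. So by the Cauchy--Schwarz inequality the sum is at least $\beta^2mg^{r-1.2}$. If $g=\lfloor m/(rD)\rfloor$, this is at least $n^{0.2-o(1)}$, because $|\beta|\ge\beta_0/2$. Otherwise, by the maximality of $g$, it is $\Omega(mq^{-2}g^{-0.6})\ge n^{0.3-o(1)}$.\qed

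\subsection{Proof of Lemma~\ref{lem:rel}}

We may assume that $R$ is large. Put $\delta=R^{-1/(4r)}\le1/q$ and $M=\delta^{-K/4}$. Fix $z_0$, and write $\Gamma(z_{<r},z_r)=\sum_k\rho(z,k)\ee(\theta f(z,k))$. With $z_r'$ an independent copy of $z_r$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
|\E\Gamma|^2\le\E\,\Gamma(z_{<r},z_r)\ol{\Gamma(z_{<r},z_r')}.
\end{equation}

\paragraph{Step 1: locating $k$.}
Fix $z_r$ and $z_r'$. For the first of these, write
\[
\tilde f=f_0(k)+n^{r-1}\,w_k\cdot(z_{<r}-\tfrac12\one).
\]
Here $f_0(k)$ is the average of $f$ over uniform $z_{<r}$. Each entry of $n^{r-1}w_k$ is the average effect of one switch on $f$, so $\|w_k\|_\infty\le1$. Each step in $k$ increases $f_0$ by between $\Omega(n^{r-1})$ and $n^{r-1}$, and by \eqref{eq:range} there is $k_0$ with $|f_0(k_0)-x|\le n^{r-1}$. Put $w=w_{k_0}$, and define $w'$ from $z_r'$ in the same way. For $i<r$ let
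\[
X_i=(w|_{I_i}\cdot z_i,\;w'|_{I_i}\cdot z_i)+q\zeta_i
\]
as in Lemma~\ref{lem:cond}, with independent $\zeta_i$. Let $\mathcal F$ denote the data $(z_r,z_r',X_1,\dots,X_{r-1})$. Given $\mathcal F$, the vectors $z_1,\dots,z_{r-1}$ are still independent.

Suppose that $\Lambda\le R$ and that all $|\zeta_i|\le R$. The values of $k$ with $|\tilde f-x|>Rn^{r-1}$ contribute $O(R^{-K})$ to $\sum_k\rho(z,k)$. For any other $k$, the second bound in \eqref{eq:Lambda} gives $|k-k_0|=O(R\sqrt n)$. The third bound then gives $|(w_k-w)\cdot(z_{<r}-\frac12\one)|=O(R^2)$, so
\[
\big|f_0(k)+n^{r-1}w\cdot(z_{<r}-\tfrac12\one)-x\big|=O(R^2n^{r-1}).
\]
Since $\mathcal F$ determines $w\cdot z_{<r}$ up to $O(R^2)$, such $k$ lie in a set of size $O(R^2)$ that depends only on $\mathcal F$. The same holds for the index $k'$ in the second factor of \eqref{eq:CS}. By \eqref{eq:mass} and the moment bounds on $\Lambda$ and the $\zeta_i$, restricting $k$ and $k'$ to these sets changes the right-hand side of \eqref{eq:CS} by $O(R^{-A})$.

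Condition on $\mathcal F$, fix $k$ and $k'$, and expand both weights $\rho$. The phase is now $\theta$ times the difference of two values of $f$, plus an affine function of $z_{<r}$. This difference has degree at most $r-1$ in $z_{<r}$, and its part involving all of $z_1,\dots,z_{r-1}$ is $T(z_1,\dots,z_{r-1},p)$, where
\[
p=\one_{U(z_r)\cup Y_k}-\one_{U(z_r')\cup Y_{k'}}\in\{-1,0,1\}^{V\setminus W_1}.
\]
As $r-1\ge2$, Lemma~\ref{lem:weyl} removes all the other terms. For $i<r$, let $z_i'$ be a conditionally independent copy of $z_i$ given $\mathcal F$, and let $y_i=z_i-z_i'$. We obtain
\begin{equation}\label{eq:E0}
|\E\Gamma|^2\le O(R^4)\Big(\E\max_{k,k'}E_0\Big)^{1/2^{r-1}}+O(R^{-A}),\qquad E_0=\E[\ee(\theta T(y_1,\dots,y_{r-1},p))\mid\mathcal F].
\end{equation}

\paragraph{Step 2: passing to Gaussians.}
For $1\le i\le r-1$ put
\[
E_i=\E\big[\ee\big(\delta^{2i}\beta\,T(\ul{\tau_1},\dots,\ul{\tau_i},y_{i+1},\dots,y_{r-1},p)\big)\mid\mathcal F\big].
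\]
Given $\mathcal F$, the vectors $y_j$ and $\tau_j$ are independent and have nonnegative Fourier transforms. In particular every $E_i$ is nonnegative. We claim that
\begin{equation}\label{eq:step}
E_{i-1}\le O(R^4)E_i+\varepsilon_i,
\end{equation}
where $\varepsilon_i\ge0$ does not depend on $k,k'$, and $\E\varepsilon_i=O(R^{-A})$.

Define $c\in\RR^{I_i}$ by $c_\pi=T(\ul{\tau_1},\dots,\ul{\tau_{i-1}},\pi,y_{i+1},\dots,y_{r-1},p)$. Write the phase in $E_{i-1}$ as $\ell\cdot y_i$, and put
\[
\ell'=q\delta^{2i-2}\beta c,\qquad u=\delta^{2i}\beta\,\ol c.
\]
Then $\ell'\equiv q\ell\pmod1$; for $i=1$ this holds because $c$ is an integer vector. Each way of choosing $z_j$ or $z_j'$ for every $j<r$ has the same unconditional law as $z_{<r}$. So $Q^*$, defined as in the proof of Lemma~\ref{lem:frame}, is at most $\sqrt R$ with probability $1-O(R^{-A})$. In that case \eqref{eq:Q} gives, for all $k$ and $k'$,
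\[
\|\ell'\|_\infty=O(qR^{3/2}n^{-0.4})\le1/4,\qquad|u|=O(R^{3/2})\le R^2.
\]
We absorb into $\varepsilon_i$ the failure of these bounds, and the failure of the conclusion of Lemma~\ref{lem:cond} for $X_i$.

Let $P$ be the subspace from that lemma. If $\dist(u,P)\ge1$ then $\dist(\ol{\ell'},P)/q^2\ge1/\delta$, and the lemma bounds the conditional Fourier transform of $z_i$ at $\ell$ by $O(M^2\delta^{K-2})=O(R^{-A})$. Otherwise $u$ is within distance $2$ of a set $\mathcal N\subseteq P$ of $O(R^4)$ points, depending only on $P$, because $\dim P\le2$. In both cases
\[
\E_{y_i}[\ee(\ell\cdot y_i)\mid\mathcal F]\le e^4\sum_{b\in\mathcal N}e^{-|u-b|^2}+O(R^{-A}).
\]
Moreover, for each $b\in\mathcal N$,
\[
\E\big[e^{-|u-b|^2}\mid\mathcal F\big]=\E_{\tau_i}\Big[\ee(-b\cdot\tau_i)\,\E[\ee(u\cdot\tau_i)\mid\mathcal F,\tau_i]\Big]\le E_i.
\]
The inequality holds because the inner expectation is nonnegative: since $r\ge3$, the phase $u\cdot\tau_i$ is a linear form in at least one other vector $y_j$ or $\tau_j$. This proves \eqref{eq:step}.

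\paragraph{Step 3: averaging over the last class.}
Write $\ul\tau=(\ul{\tau_1},\dots,\ul{\tau_{r-1}})$ and $\beta'=\delta^{2r-2}\beta$, so that $\sqrt R\le N|\beta'|\le R$. Then
\[
E_{r-1}=\E_\tau\,\ee\big(\beta'T(\ul\tau,z_r-z_r')+\beta'T(\ul\tau,\one_{Y_k})-\beta'T(\ul\tau,\one_{Y_{k'}})\big).
\]
When every $x_i$ is a group indicator, \eqref{eq:Q} holds with $O(1)$ in place of $Q$, since its left-hand sides then do not depend on $z$. So as $k$ varies, the coefficient vectors of the forms $\tau\mapsto\beta'T(\ul\tau,\one_{Y_k})$ trace a path of length $O(R)$ in $\RR^D$. Choose a fixed set $\mathcal K$ of $O(RM)$ indices whose vectors approximate all the others to within $1/M$. As $E_{r-1}\ge0$,
\[
\max_{k,k'}E_{r-1}\le\sum_{k,k'\in\mathcal K}E_{r-1}+O(1/M).
\]
For fixed $k$ and $k'$, averaging over $z_r$ and $z_r'$ first gives
\[
\E E_{r-1}\le\E_\tau\big|\E_{z_r}\ee(\beta'T(\ul\tau,z_r))\big|^2.
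\]
The coefficients of this linear form in $z_r$ are $O(Rn^{-0.9}|\tau_1|\cdots|\tau_{r-1}|)$. So they are all less than $1/2$ in absolute value, except with probability $O(n^{-K})$. By Lemma~\ref{lem:polya} and \eqref{eq:nondeg},
\[
\E E_{r-1}=O\Big(\E\big(1+\sqrt R\,|\tau_1|\cdots|\tau_{r-1}|\big)^{1-K}+n^{-K}\Big)=O(R^{(1-K)/2}).
\]
Since $M=R^{K/(16r)}$, we conclude that $\E\max_{k,k'}E_{r-1}=O(R^{-A})$. Together with \eqref{eq:E0} and \eqref{eq:step}, this gives $|\E\Gamma|=O(R^{-A})$ for every $z_0$.\qed

\section{Concluding remarks}

We have found the least possible order of $|\Phi(G)|$ and $|\Psi(G)|$ for Ramsey $r$-graphs, and more generally for rich ones. Richness is often easy to check. For instance, the first paragraph of the proof of Lemma~\ref{lem:ramsey}, with $H$ a disjoint union of triangles, shows that the triangles of a Ramsey graph form a rich $3$-graph. So the induced subgraphs of a Ramsey graph have $\Omega(n^3)$ different triangle counts, as Tran asked (see \cite{KS20}).

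For $r\ge3$ our definition of a Ramsey $r$-graph forbids homogeneous boxes, which is more restrictive than forbidding homogeneous sets. We do not know whether it suffices to forbid homogeneous sets of size $C(\log n)^{1/(r-1)}$. It does not suffice to forbid those of size $C\log n$, as the following $5$-graph shows.

In a random tournament, call a $4$-set a \emph{diamond} if it consists of a cyclic triangle and a vertex which beats, or is beaten by, all of that triangle. Every $5$-set contains zero or two diamonds (see \cite{GS}). Let the edges be the $5$-sets containing two. A complete set contains no transitive $5$-set, so it has bounded size. In an independent set of size at least five, all in- and out-neighbourhoods are transitive. So with high probability all homogeneous sets have size $O(\log n)$.

Let $B_U$ be the skew-symmetric $\pm1$ matrix of the tournament on $U$. Its principal $4\times4$ minors equal $9$ on diamonds and $1$ elsewhere. By Newton's identities, $e(U)$ is therefore determined by $|U|$ and the integer $\operatorname{tr}B_U^4$. The norm $(\operatorname{tr}B_U^4)^{1/4}$ is a convex $O(1)$-Lipschitz function of the entries, with median $O(n^{3/4})$. By Talagrand's inequality, with high probability it is within $O(\sqrt n)$ of its median for every $U$. Each order then admits $O(n^{11/4})$ sizes, and so $|\Phi(G)|\le|\Psi(G)|=O(n^{15/4})=o(n^4)$.

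Finally, our value of $s(r)$ is large, and it would be interesting to find the least one for which Theorem~\ref{thm:rich} holds. We also do not know whether, for $r\ge4$, the set $\Phi(G)$ of a Ramsey $r$-graph must contain $\Omega(n^{(r+1)/2})$ consecutive integers.

\end{document}
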